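\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title[Equivariant fibrations and invariant nef classes]
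{Equivariant fibrations for automorphism groups fixing a nef class in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety. Suppose that $G\le\Aut(X)$ fixes a nonzero rational nef class and contains an element of positive entropy. We prove that a finite-index subgroup of $G$ preserves a non-trivial rational fibration, except possibly when $X$ is rationally connected and the entropy is carried by a rigid $G$-invariant hypersurface. For unbounded groups of birational maps of any entropy, we reduce the same question to the case where the fixed class is anticanonical up to a multiple and a rigid divisor. For non-uniruled $X$ we use the recently announced generalised abundance theorem. The uniruled case, which is the main part of the paper, is independent of it.
\end{abstract}

\maketitle

\section{Introduction}

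\noindent Throughout, $X$ is a smooth complex projective variety of dimension $d\ge2$ and $H$ is an ample divisor on it. The {\it entropy} $h(g)$ of $g\in\Aut(X)$ is the logarithm of the spectral radius of $g^*$ on $H^*(X,\bbC)$. It equals the topological entropy (\cite{Gr}, \cite{Yo}), and it is positive exactly when $g^*$ has spectral radius $>1$ on $\NS_\bbR(X)$ (cf.~\cite{DS}).

A group $G\le\Bir(X)$ {\it preserves a fibration} if there is a dominant rational map $X\ratmap Y$ with irreducible general fibre and $0<\dim Y<d$, such that the action of $G$ descends to a birational action on $Y$. Let $f\in\Aut(X)$ and let $E$ be a prime divisor with $f^r(E)=E$ for some $r\ge1$. We say that $f$ has {\it full entropy on} $E$ if the lift of $f^r|_E$ to an equivariant resolution of $E$ has entropy $h(f^r)$. It cannot have more; see \ref{growth}.

Hu, Keum and Zhang \cite[Theorems 1.1 and 4.1]{HKZ}, building on \cite{Gi}, \cite{Og07} and \cite{Ca}, characterised the groups which preserve a fibration on a surface or on a hyperk\"ahler manifold of type $K3^{[n]}$ or generalized Kummer. Their proof has two steps. The hyperbolic lattice $\NS(X)$ first supplies an integral nef or movable class fixed by the group. This class is then shown to define a fibration, by the classification of surfaces or by known cases of the hyperk\"ahler SYZ conjecture. Proofs of that conjecture in general have now been announced (\cite{EM}, \cite{OA1}).

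Here we study the second step on an arbitrary variety: does a fixed rational nef class force an equivariant fibration? Beyond surfaces and hyperk\"ahler manifolds, a group fixing such a class may have positive entropy, and the class may be positive on every curve through a general point (Remark \ref{Serre}). The fibration must then come from elsewhere. Our main result is the following; see \ref{rigid} for rigid divisors.

\begin{thm}\label{main}
Let $G\le\Aut(X)$, and let $D\not\equiv0$ be a nef $\bbQ$-divisor with $g^*D\equiv D$ for all $g\in G$. Let $f\in G$ be of positive entropy. Then at least one of the following holds.
\begin{enumerate}
\item A finite-index subgroup of $G$ containing $f$ preserves a fibration.
\item $X$ is rationally connected, $K_X+cD\equiv N$ for some rational $c>0$ and some rigid $G$-invariant effective $\bbR$-divisor $N$, and $f$ has full entropy on a component of $N$.
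\end{enumerate}
\end{thm}

The rationality of $D$ cannot be dropped (Remark \ref{irrational}).

\begin{corollary}\label{cor}
Let $G\le\Aut(X)$ contain an element of positive entropy. Then a finite-index subgroup of $G$ preserves a fibration in each of the following cases.
\begin{enumerate}
\item $G$ fixes a nonzero rational nef class and $X$ is not rationally connected.
\item $G$ fixes a nonzero rational nef class and no prime divisor has finite $G$-orbit.
\item $-K_X$ is nef and $K_X\not\equiv0$.
\end{enumerate}
\end{corollary}

For $g\in\Bir(X)$, choose birational morphisms $p,q$ from a smooth projective variety to $X$ with $q=g\circ p$, and put $g^*:=p_*q^*$ on divisors. Call $G\le\Bir(X)$ {\it unbounded} if the numbers $g^*H\cdot H^{d-1}$, $g\in G$, are unbounded. The next result makes no assumption on entropy.

\begin{thm}\label{bir}
Let $G\le\Bir(X)$ be unbounded, and let $D\not\equiv0$ be a nef $\bbQ$-divisor with $g^*D\equiv D$ for all $g\in G$. Then either $G$ preserves a fibration, or $X$ is rationally connected and $K_X+cD$ is rigid for some rational $c>0$.
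\end{thm}

For surfaces, the second alternative is the case treated by Gizatullin \cite{Gi}. No abundance theorem covers it, as the blowup of $\bbP^2$ at nine very general points shows. We handle it with the following inequality, which says that an invariant nef class keeps the full volume growth of an automorphism.

\begin{proposition}\label{ineq}
Let $D\not\equiv0$ be a nef $\bbR$-divisor, and fix an operator norm on $H^*(X,\bbC)$. There is an $\varepsilon>0$ such that
$$(D\cdot L^{d-1})\,(L^d)\ \ge\ \varepsilon\,\|(g^2)_*\|$$
for every $g\in\Aut(X)$ with $g^*D\equiv D$ and every divisor $L$ such that $L-H$ and $L-g^*H$ are nef.
\end{proposition}

We apply it to long words $f^nu_kf^n\cdots u_1f^n$ with generic $u_i\in G$. Bend-and-break then yields a covering family of rational curves whose degree stays subexponential along the whole word. A Liouville inequality puts the class of these curves in a subspace which is stable under a finite-index subgroup of $G$ and on which a power of $f$ is unipotent. The translates of the curves generate the fibration.

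\begin{remark}\label{scope}
(1) We have not been able to remove alternative (2) from Theorem \ref{main}, and we know no example where (1) fails. Groups of null entropy are not treated beyond Theorem \ref{bir}.

(2) When $K_X$ is pseudo-effective, our theorems are short consequences of the preprints \cite{OA2} and \cite{OA3}, whose results are stated in Theorem \ref{abundance}. For uniruled $X$ only published results are used.
\end{remark}

Among earlier work on equivariant fibrations in higher dimension, Zhang \cite{Zh} applies the nef reduction of \cite{BCE} to eigenclasses, Lesieutre \cite{Les} studies extremal contractions of threefolds, and Oguiso \cite{Og16} uses the semi-ampleness conjecture on Calabi--Yau manifolds.

\section{Preliminaries}

\begin{setup}\label{rigid}
{\bf Rigid divisors}
\vskip 1pc

For a pseudo-effective $\bbR$-divisor $M$, let $N_\sigma(M)$ be the negative part of its divisorial Zariski decomposition \cite[Chapter III]{Nak}. It is an effective $\bbR$-divisor depending only on the numerical class of $M$. We call $M$ {\it rigid} if $M\equiv N_\sigma(M)$, that is, if $M$ has numerical dimension zero. A nef $M\not\equiv0$ is not rigid. If $M$ is pseudo-effective and not rigid, then $h^0(X,\lfloor mM\rfloor+A)$ is unbounded in $m$ for some ample divisor $A$ (\cite[V.1.11]{Nak}).
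\end{setup}

\begin{setup}\label{curves}
{\bf Covering families of curves}
\vskip 1pc

A {\it covering family} is a smooth projective family $\cC\to T$ of connected curves over a variety, with a dominant morphism $e:\cC\to X$ which is non-constant on the fibres. We write $C$ for the pushforward of a general fibre. We use three facts.

(a) A divisor is pseudo-effective if and only if it has non-negative degree on all covering families. Moreover $K_X$ is pseudo-effective if and only if $X$ is not uniruled (\cite{BDPP}).

(b) If $K_X\cdot C<0$ for a covering family and $L$ is nef, then there is a covering family of rational curves $R$ with
$$L\cdot R\le 2d\,\frac{L\cdot C}{-K_X\cdot C}.$$
Indeed, such a rational curve passes through every point of $C$ (\cite{MM}, \cite[II.5.8]{Ko}), and rational curves form countably many families.

(c) Let $X\ratmap Y$ be a birational contraction to a $\bbQ$-factorial normal projective variety, and let $Y\to Z$ be a morphism with $\dim Z<d$. General complete intersection curves in the general fibres miss the subset of codimension $\ge2$ outside which $Y\ratmap X$ is an open immersion. So they give a covering family on $X$, with $M\cdot C=0$ for every $M$ whose pushforward to $Y$ is numerically trivial over $Z$.
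\end{setup}

\begin{setup}\label{growth}
{\bf Volume growth}
\vskip 1pc

Let $\varphi\in\Aut(X)$ and $L_n:=\sum_{j=0}^n(\varphi^j)^*H$. Let $Z$ be a $\varphi$-invariant subvariety of dimension $m$, and let $h(\varphi,Z)$ be the entropy of the lift of $\varphi|_Z$ to an equivariant resolution. By Gromov \cite{Gr},
$$L_n^m\cdot Z=e^{n\,h(\varphi,Z)+o(n)}.$$
Here the pullback of $H$ to the resolution is only nef and big. This does not matter, since it lies between two positive multiples of an ample class in the pseudo-effective order, and the volume is monotone. For a prime divisor $E$ we have $L_n^{d-1}\cdot E=O(L_n^d)$, so $h(\varphi,E)\le h(\varphi)$.
\end{setup}

For a covering family $\cC$ and a finite-dimensional subspace $0\ne V\subset\bbC(X)$, let $\deg_\cC V$ be the degree of the smallest divisor $\Delta$ on the generic fibre of $\cC\to T$ such that $\operatorname{div}(e^*v)+\Delta\ge0$ for all $0\ne v\in V$. The next two lemmas are variants of known results on reduction maps (cf.~\cite{BCE}, \cite{BDPP}, \cite{Leh}). We need them for infinitely many families and for birational maps, so we give proofs. The method is that of Nadel \cite{Nad} and Ein--K\"uchle--Lazarsfeld \cite{EKL}.

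\begin{lemma}\label{chain}
Let $\cS$ be a set of covering families. Assume that every rational function which is constant on the general member of each family in $\cS$ is constant. Then there are $\cC_1,\dots,\cC_r\in\cS$ such that, for every $V$ as above,
$$\dim V\le\binom{d+\delta}{d},\qquad\text{where }\ \delta:=\sum_{i=1}^r\deg_{\cC_i}V .$$
\end{lemma}

\begin{proof}
Let $K=\bbC(X)$, let $\Lambda$ be an algebraic closure of $K$, and put $P:=K\otimes_\bbC\Lambda$. This is a localisation of a smooth $\Lambda$-domain of dimension $d$. For a prime $\fp\subset P$, let $\kappa(\fp)$ be the residue field and $\ord_\fp$ the order function of the regular local ring $P_\fp$.

The $\bbC$-derivations of $\Lambda$ act on $P$ through the second factor. They preserve $V\otimes\Lambda$ and lower $\ord_\fp$ by at most one. If $0<\ord_\fp s<\infty$, then one of them lowers $\ord_\fp s$ by exactly one. Indeed, $\kappa(\fp)$ is separable over $K$, so $\fp P_\fp/\fp^2P_\fp$ injects into $\Omega_{P/K}\otimes\kappa(\fp)=\Omega_{\Lambda/\bbC}\otimes_\Lambda\kappa(\fp)$. Hence these derivations span its dual, and a nonzero form of positive degree has a nonzero partial derivative.

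We claim that for each prime $\fp\ne0$ there are $\cC\in\cS$ and a prime $\fp'\subsetneq\fp$ such that
\begin{equation}\label{step}
\ord_\fp s\le\ord_{\fp'}s+\deg_\cC V\qquad\text{for all $V$ and all }0\ne s\in V\otimes\Lambda .
\end{equation}

For each $\cC\in\cS$, choose a nonzero derivation $\partial_\cC$ of $\bbC(\cC)$ over $\bbC(T)$. Write its restriction to $K\subset\bbC(\cC)$ as $\sum_jc_j\partial_j$, where the $\partial_j$ are derivations of $K$ and the $c_j\in\bbC(\cC)$ are linearly independent over $K$. By assumption, the common kernel of the $\partial_j$, taken over all $\cC\in\cS$, is $\bbC$.

Let the $\partial_j$ act on $P$ through the first factor. They do not all preserve $\fp$. To see this, take $0\ne s=\sum_ia_i\otimes\lambda_i\in\fp$ with the least number of terms, scaled so that $a_1=1$. If every $\partial_js$ were in $\fp$, it would vanish by minimality. Then all $a_i$ would lie in $\bbC$ and $s$ would be a unit.

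So there are $\cC\in\cS$ and $s_0\in\fp$ such that $\sum_jc_j\otimes\partial_js_0$ is nonzero in the reduced ring $\bbC(\cC)\otimes_K\kappa(\fp)$. Choose a homomorphism from this ring to a field $k$ under which this element stays nonzero. It defines a $k$-point $x$ of the curve $C_k:=\cC\times_T\operatorname{Spec}k$, lying over the generic point of $\cC$. The maps $e^*$ and $\Lambda\to k$ give a local homomorphism $\rho:P_\fp\to\cO_{C_k,x}$. Put $\fp':=P\cap\ker\rho$. By construction $\partial_\cC\rho(s_0)$ does not vanish at $x$, so $s_0\notin\fp'$ and $\fp'\subsetneq\fp$.

Given $0\ne s\in V\otimes\Lambda$, apply $\ord_{\fp'}s$ suitable derivations of $\Lambda$. We get $s'\in V\otimes\Lambda$ with $\rho(s')\ne0$ and $\ord_\fp s'\ge\ord_\fp s-\ord_{\fp'}s$. The function $\rho(s')$ is a $k$-linear combination of elements of $e^*V$, and $x$ is not in the support of the divisor $\Delta$ defining $\deg_\cC V$. Hence $\ord_\fp s'\le\ord_x\rho(s')\le\deg_\cC V$. This proves \eqref{step}.

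Start from the kernel $\fp_0$ of the multiplication map $P\to\Lambda$ and apply the claim repeatedly. After $r\le d$ steps we reach the zero ideal. Thus $\ord_{\fp_0}s\le\delta$ for all $0\ne s\in V\otimes\Lambda$. So $V\otimes\Lambda$ injects into $P/\fp_0^{\delta+1}$, whose dimension over $\Lambda$ is $\binom{d+\delta}{d}$.
\end{proof}

\begin{lemma}\label{fib}
Let $G\le\Bir(X)$, and let $M$ be a pseudo-effective $\bbR$-divisor which is not rigid. If a covering family $\cC$ satisfies $g^*M\cdot C\le0$ for all $g\in G$, then $G$ preserves a fibration.
\end{lemma}

\begin{proof}
For $g\in G$, the map $g\circ e$ defines a covering family $g\cC$ after shrinking $T$. Let $K_0\subset\bbC(X)$ be the field of functions which are constant on the general member of every $g\cC$. It is $G$-stable, algebraically closed in $\bbC(X)$, and different from $\bbC(X)$. It suffices to show that $K_0\ne\bbC$.

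Take $A$ as in \ref{rigid} and put $V_m:=H^0(X,\lfloor mM\rfloor+A)\subset\bbC(X)$. Whenever $V_m\neq0$,
$$\deg_{g\cC}V_m=\deg_\cC g^*V_m\le g^*(mM+A)\cdot C\le g^*A\cdot C .$$
The right side is independent of $m$, while $\dim V_m$ is unbounded. So $K_0\ne\bbC$ by Lemma \ref{chain}.
\end{proof}

We close the section with the results needed when $K_X$ is pseudo-effective. For generalised pairs see \cite[\S4]{BZ}. Part (2) was conjectured in \cite{LP}.

\begin{thm}[{\cite{OA2}, \cite{OA3}}]\label{abundance}
~\begin{enumerate}
\item A projective generalised klt $\bbQ$-pair with pseudo-effective adjoint divisor has a minimal model.
\item Let $Y$ be a projective klt variety with $K_Y$ pseudo-effective, and let $M$ be a nef $\bbQ$-Cartier $\bbQ$-divisor. If $K_Y+M$ is nef, then it is numerically equivalent to a semi-ample $\bbQ$-divisor.
\end{enumerate}
\end{thm}

\section{Volumes along words in automorphisms and applications}

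The first lemma is a form of the reverse Khovanskii--Teissier inequality of Xiao, Popovici and Lehmann--Xiao; we use the algebraic version of \cite{JL}. For its analogue for convex bodies see \cite{FMZ}.

\begin{lemma}\label{submod}
Let $Z$ be a projective variety of dimension $m$. Let $A_0,A_1,A_2$ be nef classes on $Z$ such that $A_1-A_0$ and $A_2-A_0$ are nef. Then
$$(A_0^m)\,(A_1+A_2)^m\le12^m\,(A_1^m)\,(A_2^m).$$
\end{lemma}

\begin{proof}
Put $B_i:=A_i-A_0$. By continuity we may assume that $A_0,B_1,B_2$ are ample and rational. For $i+j\le m$ we have
$$(A_0^m)\,(B_1^iB_2^jA_0^{m-i-j})\le\binom{i+j}{i}(B_1^iA_0^{m-i})(B_2^jA_0^{m-j}).$$
This is trivial if $ij=0$. Otherwise it is \cite[Theorem 1.1]{JL}, applied on the intersection of $m-i-j$ general members of a very ample multiple of $A_0$. The right side is at most $2^m(A_1^m)(A_2^m)$. Finally $(A_1+A_2)^m\le2^m(A_0+B_1+B_2)^m$, and the last power is a sum of $3^m$ monomials.
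\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{ineq}}]
The divisor $L$ is ample, so $D\cdot L^{d-1}>0$. Put
$$s:=\frac{L^d}{2d\,(D\cdot L^{d-1})}.$$
By Siu's inequality \cite[Theorem 2.2.15]{La}, $L-sD$ is big. Since the volume is monotone, $(L+sD)^d\le2^dL^d$. Set
$$A_0:=H+sD,\qquad A_1:=L+sD,\qquad A_2:=(g^{-1})^*A_1\equiv(g^{-1})^*L+sD .$$
The classes $A_1-A_0$ and $A_2-A_0$ are nef, and $A_2^d=A_1^d\le2^dL^d$. Also
$$A_0^d\ge ds\,(D\cdot H^{d-1}),\qquad (A_1+A_2)^d\ge\big(g^*H+(g^{-1})^*H\big)^d=\big(H+(g^2)^*H\big)^d .$$
Lemma \ref{submod} now gives
$$(D\cdot H^{d-1})\,\big(H+(g^2)^*H\big)^d\le2\cdot48^d\,(D\cdot L^{d-1})\,(L^d).$$
The number $(H+(g^2)^*H)^d$ is the degree of the graph of $g^2$ in $X\times X$. The cohomology class of an effective cycle has norm at most a constant times its degree. The operator $(g^2)_*$ depends linearly on the class of the graph, so the proposition follows.
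\end{proof}

\begin{lemma}\label{Liouville}
Let $\psi\in\GL_r(\bbZ)$ have no root of unity other than $1$ as an eigenvalue, and put $U:=\ker(\psi-1)^r$. Let $\xi_n\in\bbZ^r$, for $n$ in an infinite set of positive integers, satisfy $\|\xi_n\|+\|\psi^n\xi_n\|\le e^{o(n)}$. Then $\xi_n\in U$ for all large $n$.
\end{lemma}

\begin{proof}
For an eigenvalue $\mu$, let $p_\mu$ be the projector onto its generalised eigenspace. Its entries lie in $\bbQ(\mu)$. If $|\mu|>1$, then
$$\|p_\mu\xi_n\|=\|\psi^{-n}p_\mu\psi^n\xi_n\|\le|\mu|^{-n}e^{o(n)} .$$
Up to a fixed denominator, the coordinates of $p_\mu\xi_n$ are algebraic integers in $\bbQ(\mu)$ whose conjugates are bounded by $e^{o(n)}$. Their field norms tend to zero, so $p_\mu\xi_n=0$ for large $n$. Since $\xi_n$ is rational, the same holds for all conjugates of $\mu$. By Kronecker's theorem, every eigenvalue other than $1$ has a conjugate of modulus $>1$.
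\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{anti}
Let $G\le\Aut(X)$. Suppose that $K_X\equiv N-D$, where $N$ is a $G$-invariant effective $\bbR$-divisor and $D\not\equiv0$ is a nef $\bbR$-divisor. Let $f\in G$ have positive entropy, and assume that $f$ has full entropy on no component of $N$. Then a finite-index subgroup of $G$ containing $f$ preserves a fibration.
\end{proposition}

\begin{proof}
The class of $D\equiv N-K_X$ is fixed by $G$. Let $G$ act on $H^*(X,\bbC)$ by pushforward, and let $\Gamma$ be the identity component of the Zariski closure of its image. Let $G_0$ be the group of elements of $G$ which map into $\Gamma$ and preserve each component of $N$. It is normal and of finite index in $G$, and its image is Zariski dense in $\Gamma$. We show that $G_1:=G_0\langle f\rangle$ preserves a fibration.

Choose a positive power $\varphi\in G_0$ of $f$ which has no root of unity other than $1$ as an eigenvalue on cohomology. Put $h:=h(\varphi)>0$. By assumption there is an $h'<h$ with $h(\varphi,E)\le h'$ for all components $E$ of $N$. Let $U\subset H^{2d-2}(X,\bbC)$ be the generalised eigenspace of $\varphi_*$ for the eigenvalue $1$, and put
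$$W:=\bigcap_{g\in G_0}g_*U .$$
Since $f$ preserves $U$ and normalises $G_0$, the space $W$ is $G_1$-stable.

It suffices to find a covering family whose class $R$ lies in $W$. Indeed, by \cite{Bk} there is a nef class $\theta\not\equiv0$ with $\varphi^*\theta\equiv\lambda\theta$ and $\lambda>1$. It is orthogonal to $U$. So $g^*\theta\cdot R=\theta\cdot g_*R=0$ for all $g\in G_1$, and Lemma \ref{fib} applies.

\medskip
{\it Step 1. Choice of the words.}
Let $\tau$ be the unipotent part in the Jordan decomposition of $\varphi_*$. Then $\tau=\varphi_*$ on $U$, and $\tau^n$ is polynomial in $n$. For $u=(u_1,\dots,u_k)\in\Gamma^k$ and $n\in\bbC$, put
$$W(u,n):=\{\xi\in U:\ u_i\tau^nu_{i-1}\tau^n\cdots\tau^nu_1\xi\in U\ \text{ for }1\le i\le k\}.$$
This space contains $W$, and its dimension is upper semicontinuous in $(u,n)$ for the Zariski topology. Choose $k$ and $w_1,\dots,w_k\in\Gamma$ with $W=U\cap\bigcap_iw_i^{-1}U$. Taking $w_0=1$ and $u_i=w_iw_{i-1}^{-1}$, we see that
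\begin{equation}\label{open1}
W(u,0)=W
\end{equation}
holds on a non-empty Zariski open subset of $\Gamma^k$.

Let $\Pi$ be the spectral projector of $\varphi_*$ on $H^*(X,\bbC)$ for the eigenvalues of modulus $e^h$. The condition
\begin{equation}\label{open2}
(\Pi u_k\Pi\cdots\Pi u_1\Pi)^2\ne0
\end{equation}
is Zariski open, and it holds at $u=(1,\dots,1)$. As $\Gamma^k$ is irreducible, we can fix $u_1,\dots,u_k\in G_0$ whose images satisfy both \eqref{open1} and \eqref{open2}. By \eqref{open1}, $W(u,n)=W$ for all but finitely many $n$.

For $n\ge1$ define
$$y_0:=1,\qquad y_i:=u_i\varphi^ny_{i-1}\ \ (1\le i\le k),\qquad g_n:=\varphi^ny_k,$$
$$L_n:=\sum_{j=0}^n(\varphi^j)^*H,\qquad L:=\sum_{i=0}^ky_i^*L_n .$$
The $y_i$ and $L$ depend on $n$. Both $L-H$ and $L-g_n^*H$ are nef. Below, constants may depend on the $u_i$ but not on $n$.

\medskip
{\it Step 2. Upper bounds.}
Let $Z$ be $X$ or a component of $N$, and let $m=\dim Z$. Fix $0<\eta\le1$ such that all $u_i^*H-\eta H$ are nef. For $1\le i\le k$, apply Lemma \ref{submod} on $Z$ to
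$$A_0=\eta\,(\varphi^ny_{i-1})^*H,\qquad A_1=\sum_{j<i}y_j^*L_n,\qquad A_2=y_i^*L_n .$$
Since $Z$ is $G_0$-invariant, $A_0^m\cdot Z=\eta^mH^m\cdot Z$ and $A_2^m\cdot Z=L_n^m\cdot Z$. By induction on $i$, we get $L^m\cdot Z=O\big((L_n^m\cdot Z)^{k+1}\big)$. So by \ref{growth},
\begin{equation}\label{upper}
L^d\le e^{(k+1)hn+o(n)},\qquad N\cdot L^{d-1}\le e^{(k+1)h'n+o(n)} .
\end{equation}

\medskip
{\it Step 3. A lower bound.}
The word $(g_n^2)_*$ contains $2(k+1)$ factors $\varphi_*^n$. Let $B_n$ be the operator obtained by replacing each of them with $\varphi_*^n\Pi$. Then $(g_n^2)_*-B_n=o(e^{2(k+1)hn})$. The entries of $e^{-2(k+1)hn}B_n$ are finite sums $\sum_\zeta Q_\zeta(n)\zeta^n$, with polynomials $Q_\zeta$ and $|\zeta|=1$. By \eqref{open2} they do not all vanish at $n=0$. A nonzero sum of this form does not tend to $0$ as $n\to\infty$. Hence there is an infinite set of $n$ on which $e^{-2(k+1)hn}\|(g_n^2)_*\|$ is bounded below by a positive constant. From now on $n$ is a large element of this set.

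Proposition \ref{ineq} and the first estimate in \eqref{upper} give $D\cdot L^{d-1}\ge e^{(k+1)hn-o(n)}$. Since $h'<h$, the second estimate then gives
\begin{equation}\label{lower}
-K_X\cdot L^{d-1}=(D-N)\cdot L^{d-1}\ge e^{(k+1)hn-o(n)} .
\end{equation}

\medskip
{\it Step 4. Rational curves.}
Apply \ref{curves}(b) to complete intersection curves of a very ample multiple of $L$. By \eqref{upper} and \eqref{lower}, there is a covering family of rational curves, with class $R$ depending on $n$, such that
$$L\cdot R\le\frac{2d\,L^d}{-K_X\cdot L^{d-1}}\le e^{o(n)} .$$
Put $R_i:=(y_i)_*R$. The effective integral classes $R_i$ and $\varphi^n_*R_i$ have $H$-degree at most $L\cdot R$, so their norms are at most $e^{o(n)}$. By Lemma \ref{Liouville}, $R_0,\dots,R_k\in U$ for large $n$.

Put $\xi:=\varphi_*^nR\in U$. Since $\varphi_*=\tau$ on $U$, induction on $i$ gives $R_i=u_i\tau^n\cdots\tau^nu_1\xi$ for $1\le i\le k$. Therefore $\xi\in W(u,n)=W$, and so $R\in W$.
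\end{proof}

\section{Results for birational groups and proofs of the main theorems}

The use of the pseudo-effective threshold in Case 2 below follows \cite{DHP} and \cite{HL}.

\begin{proof}[Proof of Theorem~{\rm\ref{bir}}]
We may assume that $D$ is an integral divisor. Suppose that $G$ preserves no fibration.

Let $M=aK_X+bD$ with $a,b\ge0$. For $g\in G$, the class $K_X-g^*K_X$ is effective by the ramification formula, so $M-g^*M$ is pseudo-effective. This has two consequences.
\begin{enumerate}
\item[(i)] $M$ is not big. Otherwise $mM-H$ is pseudo-effective for some $m>0$. Then so is $mM-g^*H$ for every $g\in G$, and $G$ is bounded.
\item[(ii)] If $M$ is pseudo-effective and $M\cdot C=0$ for a covering family, then $M$ is rigid. This is Lemma \ref{fib}. In particular $D\cdot C>0$ for every covering family.
\end{enumerate}

\medskip
{\it Case 1. $K_X$ is pseudo-effective.}
We derive a contradiction. By Theorem \ref{abundance}, $X$ has a $\bbQ$-factorial terminal minimal model $X'$, and $K_{X'}$ is numerically semi-ample. It is not big by (i). So \ref{curves}(c) and (ii) show that $K_X$ has numerical dimension zero, that is, $K_{X'}\equiv0$.

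Let $D'$ be the pushforward of $D$ to $X'$. For small rational $t>0$, the generalised pair $(X',tD')$ with nef part $tD$ is klt. By Theorem \ref{abundance}(1) it has a minimal model $Y$, which we may take to be $\bbQ$-factorial. The map $X'\ratmap Y$ is a birational contraction, $Y$ is klt, $K_Y\equiv0$, and the pushforward $D_Y$ is nef. By Theorem \ref{abundance}(2), $D_Y$ is numerically semi-ample. By \ref{curves}(c) and (ii) it is big. Hence $D'$ is big.

Let $\widetilde X$ be a common resolution of $X$ and $X'$. As $X'$ is terminal, $K_{\widetilde X}$ is numerically equivalent to an effective divisor containing every divisor exceptional over $X'$. The pullbacks of $D$ and $D'$ differ by such exceptional divisors. So the pullback of $D$ plus $aK_{\widetilde X}$ is big for large $a$. Pushing forward, $aK_X+D$ is big, contrary to (i).

\medskip
{\it Case 2. $K_X$ is not pseudo-effective.}
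Then $X$ is uniruled. Its maximal rationally connected fibration is $\Bir(X)$-equivariant (cf.~\cite[IV.5]{Ko}), so $X$ is rationally connected.

The divisor $K_X+2dD$ is pseudo-effective. Otherwise $(K_X+2dD)\cdot C<0$ for some covering family, and \ref{curves}(b) gives a covering family with $D\cdot R<1$. Then $D\cdot R=0$, contrary to (ii). So there is a least $c>0$ such that $K_X+cD$ is pseudo-effective.

Let $0<t<c$ be rational. By \cite[Lemma 4.4]{BZ}, a $(K_X+tD)$-MMP ends with a Mori fibre space $X_t\to Z_t$. Let $D_t$ be the pushforward of $D$. Since $K_{X_t}+cD_t$ is pseudo-effective, $D_t$ is ample over $Z_t$, and there is an $s_t\in(t,c]$ such that $K_{X_t}+s_tD_t$ is numerically trivial over $Z_t$.

On a common resolution, with maps $p$ to $X$ and $q$ to $X_t$, we have
$$p^*K_X-q^*K_{X_t}\ \ge\ t\,(q^*D_t-p^*D)\ \ge\ 0 .$$
The first inequality holds for any such MMP, and the second is the negativity lemma. So $X_t$ has canonical singularities, and a general fibre $F$ of $X_t\to Z_t$ is a canonical Fano variety of dimension $m\le d$.

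Such varieties form a bounded family \cite{Bi}. Thus $F$ has a very ample divisor $A$ with $-K_F\cdot A^{m-1}$ bounded in terms of $d$. Since $D_t|_F$ is an integral Weil divisor,
$$s_t=\frac{-K_F\cdot A^{m-1}}{D_t|_F\cdot A^{m-1}}$$
is a quotient of positive integers with bounded numerator. Such numbers accumulate only at $0$, so $s_t=c$ for $t$ close to $c$. In particular $c$ is rational. By \ref{curves}(c), $(K_X+cD)\cdot C=0$ for some covering family. By (ii), $K_X+cD$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
The group $G$ is unbounded because $f$ has positive entropy. By Theorem \ref{bir}, we may assume that $X$ is rationally connected and that $K_X+cD\equiv N:=N_\sigma(K_X+cD)$ for some rational $c>0$. The class of $K_X+cD$ is fixed by $G$, so the divisor $N$ is $G$-invariant. If $f$ has full entropy on a component of $N$, then (2) holds. Otherwise Proposition \ref{anti}, applied with $cD$ in place of $D$, gives (1).
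\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
In cases (1) and (2), the second alternative of Theorem \ref{main} cannot occur. In case (3), apply Proposition \ref{anti} with $N=0$ and $D=-K_X$.
\end{proof}

\begin{remark}\label{Serre}
The fibration in Theorem \ref{main} need not be defined by $D$, as a variant of Serre's ruled surface shows. Let $f_0$ be a group automorphism of positive entropy of an abelian surface $A$, and let $\xi\in H^1(A,\cO_A)$ be an eigenvector. Let $\mathcal E$ be the extension of $\cO_A$ by $\cO_A$ with class $\xi$. Then $f_0$ lifts to $X=\bbP(\mathcal E)$. The class $D=\cO_X(1)\equiv-\frac12K_X$ is nef and invariant. It is represented by a section whose complement is the $\cO_A$-torsor with class $\xi$.

A curve $C$ with $D\cdot C=0$ which is not contained in the section lies in this torsor. So $\xi$ pulls back to zero on the normalisation of $C$. Then $C$ maps to a translate of an elliptic curve $A'\subset A$, and $\xi$ spans $H^1(A/A',\cO)$. This makes $A'$ invariant under $f_0$, which is impossible in positive entropy. Thus $D$ is positive on every curve through a general point. The equivariant fibration here is the ruling $X\to A$.
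\end{remark}

\begin{remark}\label{irrational}
Theorem \ref{main} fails for nef $\bbR$-divisors. Let $A$ be a simple abelian variety whose endomorphism ring contains a Salem number $f$ (cf.~\cite{DH}). Then $f$ is an automorphism of positive entropy, and no nonzero power of it preserves a fibration \cite[Theorem 1.1]{Og17}. Let $\pi\in\bbR[f]$ be the idempotent belonging to a pair of conjugates of $f$ on the unit circle. The class $\pi^*H\in\NS_\bbR(A)$ is nef and nonzero, and $f$ acts on the span of its orbit through a compact group. Averaging over this group gives a nonzero $f$-invariant nef class.
\end{remark}

\begin{thebibliography}{BDPP}

\bibitem[BCE]{BCE} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[Bi]{Bi} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

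\bibitem[BZ]{BZ} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[Bk]{Bk} G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Ca]{Ca} S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, in: Frontiers in Complex Dynamics, Princeton Univ. Press, 2014.

\bibitem[DH]{DH} N.-B.~Dang and T.~Herrig, \emph{Dynamical degrees of automorphisms on abelian varieties}, Adv. Math. \textbf{395} (2022).

\bibitem[DHP]{DHP} J.-P.~Demailly, C.~Hacon and M.~P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

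\bibitem[DS]{DS} T.-C.~Dinh and N.~Sibony, \emph{Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem[EKL]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[EM]{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FMZ]{FMZ} M.~Fradelizi, M.~Madiman and A.~Zvavitch, \emph{Sumset estimates in convex geometry}, Int. Math. Res. Not. (2024).

\bibitem[Gi]{Gi} M.~H.~Gizatullin, \emph{Rational $G$-surfaces}, Math. USSR-Izv. \textbf{16} (1981), 103--134.

\bibitem[Gr]{Gr} M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem[HL]{HL} J.~Han and W.~Liu, \emph{On numerical nonvanishing for generalized log canonical pairs}, Doc. Math. \textbf{25} (2020), 93--123.

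\bibitem[HKZ]{HKZ} F.~Hu, J.~Keum and D.-Q.~Zhang, \emph{Criteria for the existence of equivariant fibrations on algebraic surfaces and hyperk\"ahler manifolds and equality of automorphisms up to powers: a dynamical viewpoint}, J. Lond. Math. Soc. \textbf{92} (2015), 724--735.

\bibitem[JL]{JL} C.~Jiang and Z.~Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. (2023); arXiv:2112.02847.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LP]{LP} V.~Lazi\'c and T.~Peternell, \emph{On generalised abundance, I}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 353--389.

\bibitem[Leh]{Leh} B.~Lehmann, \emph{On Eckl's pseudo-effective reduction map}, arXiv:1103.1073.

\bibitem[Les]{Les} J.~Lesieutre, \emph{Some constraints on positive entropy automorphisms of smooth threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018); arXiv:1503.07834.

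\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[Nad]{Nad} A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem[Nak]{Nak} N.~Nakayama, \emph{Zariski-Decomposition and Abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[Og1]{Og07} K.~Oguiso, \emph{Automorphisms of hyperk\"ahler manifolds in the view of topological entropy}, Contemp. Math. \textbf{422} (2007), 173--185.

\bibitem[Og2]{Og16} K.~Oguiso, \emph{A criterion for the primitivity of a birational automorphism of a Calabi--Yau manifold and an application}, arXiv:1612.09016.

\bibitem[Og3]{Og17} K.~Oguiso, \emph{Primitive automorphisms of a simple abelian variety}, arXiv:1701.00061.

\bibitem[OA1]{OA1} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

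\bibitem[OA2]{OA2} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\bbQ$-pairs}, preprint, 2026, github.com/openai/math.

\bibitem[OA3]{OA3} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, 2026, github.com/openai/math.

\bibitem[Yo]{Yo} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\bibitem[Zh]{Zh} D.-Q.~Zhang, \emph{The $g$-periodic subvarieties for an automorphism $g$ of positive entropy on a compact K\"ahler manifold}, Adv. Math. \textbf{223} (2010); arXiv:0908.2364.

\end{thebibliography}

\end{document}
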